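# Isotypic 2-representations are inflations: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Mazorchuk and Miemietz states that every isotypic faithful 2-representation of a $\mathcal J$-simple weakly fiat 2-category, with $\mathcal J$ strongly regular, is an inflation of a cell 2-representation. We prove it from the definitions, using adjunction, Nakayama's lemma and one trace computation. The theorem was stated over any algebraically closed field, but it has a counterexample in every positive characteristic. We show that it holds if and only if a certain dimension equality holds, and that this equality is automatic in characteristic zero. Our proof therefore covers every case in which the theorem is true.

## 1. Introduction

We work over an algebraically closed field $\Bbbk$, under the following standing hypotheses.

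> **(H)** $\mathscr C$ is a weakly fiat 2-category with a unique maximal two-sided cell $\mathcal J$. The cell $\mathcal J$ is strongly regular, $\mathscr C$ is $\mathcal J$-simple, and $\mathcal L$ is a left cell in $\mathcal J$.

The main theorem of Mazorchuk and Miemietz [MM, Theorem 4] asserts that (H) implies:

> **(Inf)** Every isotypic faithful 2-representation of $\mathscr C$ is equivalent to an inflation of the cell 2-representation $\mathbf C_{\mathcal L}$.

### Previous work

For finitary quotients of 2-Kac–Moody algebras, (Inf) is due to Rouquier [Ro, §4.3.4]. The only general argument I know of is the original one, which has two parts.

- It proves (Inf) for the 2-category $\mathscr C_A$ of projective bimodules over a self-injective algebra, and for its variants $\mathscr C_{A,X}$ [MM, §4, §5.1]. This uses the classification of simple transitive 2-representations from [MM5], multiplicity matrices, and a long analysis of annihilation filtrations.
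- It reduces the general case to this one by a structure theory for strongly regular cells [MM, §7], extending [MM1, MM3]. The key result, [MM, Theorem 32], identifies the relevant part of $\mathscr C$ with some $\mathscr C_{A,X}$.

More general tools have been developed since: coalgebra 1-morphisms, $\mathcal H$-cell reduction, the double centralizer theorem (see [MMMTZ] and the survey [Mi]), and Morita theory for pre-tensor categories [DS]. We use none of the results listed in this subsection.

### What is new

Write ${}^*F$ for the left adjoint of a 1-morphism $F$. Let $G$ be the Duflo involution of $\mathcal L$, that is, the unique element of $\mathcal L\cap{}^*\mathcal L$. Define $m\ge1$ by ${}^*G\,G\cong G^{\oplus m}$. We will see that also $GG\cong G^{\oplus m}$.

**Theorem.** *Assume* (H).

1. *If $\operatorname{char}\Bbbk=0$, or more generally if $m\neq0$ in $\Bbbk$, then $\dim\operatorname{End}(G)=m^2$.*
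2. *In any characteristic, if $\dim\operatorname{End}(G)=m^2$, then* (Inf) *holds.*
3. *Conversely,* (Inf) *implies $\dim\operatorname{End}(G)=m^2$.*

*Moreover, in every positive characteristic there is a fiat 2-category which satisfies* (H) *but not* (Inf).

Parts 1 and 2 are the new proof, given in Sections 3–5. They give the theorem of [MM] exactly as stated in characteristic zero. They also give it for $\mathscr C_A$ and $\mathscr C_{A,X}$ in every characteristic. There $G=Ae\otimes eA$ for a primitive idempotent $e$, so $m=\dim eAe$ and $\operatorname{End}(G)\cong(eAe)^{\mathrm{op}}\otimes eAe$.

The unrestricted statement in positive characteristic is false. The counterexample and part 3 are in Section 6, which is not needed for the proof. They show that no true case has been left out.

### Sources of ideas

As in [MM, §4.4], and following the pattern of [CR, Ro], the equivalence is given by evaluation at a suitable object. As in [MM], this object is a quotient of a projective. The adjunction formula (2) below, and the idea of testing fullness on $\operatorname{Hom}(G,\mathbf 1)$, come from [MM3]. That $G$ acts on the cell 2-representation by a projective bimodule goes back to [MM1]; we reprove what we need. The role of the characteristic was suggested by the theorem of Etingof and Ostrik [EO] that the unit of a finite tensor category has no self-extensions in characteristic zero.

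There are two main simplifications. The trace argument of Section 4 replaces the structure theory, and the splitting of a single 2-morphism in Section 5 replaces the annihilation filtrations.

## 2. Conventions

The terminology is that of [MM]. We write horizontal composition and actions by juxtaposition, and vertical composition by $\circ$. The counit of the adjunction ${}^*F\dashv F$ is $\mathrm{ev}_F\colon{}^*FF\to\mathbf 1$. In every 2-representation it gives natural isomorphisms $\operatorname{Hom}(X,FY)\cong\operatorname{Hom}({}^*FX,Y)$.

**Cells.** Strong regularity means that distinct left cells in $\mathcal J$ are incomparable, that the same holds for right cells, and that each left cell meets each right cell in exactly one element. Being $\mathcal J$-simple means that every nonzero 2-ideal contains $\mathrm{id}_F$ for all $F\in\mathcal J$.

Let $F\in\mathcal J$. By maximality of $\mathcal J$ and incomparability, the indecomposable summands of any composite $KF$ lie in the left cell of $F$. Those of $FK$ lie in the right cell of $F$. In particular, $\mathbf N=\operatorname{add}\mathcal L$ is a transitive 2-representation.

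Let $\mathtt i$ be the common source of the elements of $\mathcal L$, and write $\mathbf 1=\mathbf 1_{\mathtt i}$. Since ${}^*\mathcal L$ is a right cell in $\mathcal J$ and $\mathcal L\cap{}^*\mathcal L=\{G\}$, we have

$$
{}^*HF\in\operatorname{add}G\qquad\text{for all }F,H\in\mathbf N(\mathtt j).\tag{1}
$$

In particular, $GF\in\operatorname{add}G$ for all $F\in\mathbf N(\mathtt i)$.

The cell 2-representation is $\mathbf C=\mathbf C_{\mathcal L}=\mathbf N/\mathbf I$. Here $\mathbf I$ is the largest $\mathscr C$-stable ideal containing no identity of a nonzero object. Hom spaces between 1-morphisms are taken in $\mathscr C$ unless they carry a subscript.

**2-representations.** A 2-representation is *faithful* if it kills no nonzero 2-morphism. The *simple transitive quotient* of a transitive 2-representation is its quotient by the largest stable ideal containing no identity of a nonzero object. A finitary 2-representation is *isotypic* if its transitive subquotients all have equivalent simple transitive quotients.

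For a finitary category $\mathcal B$, the *inflation* $\mathbf C\boxtimes\mathcal B$ has as objects the finite direct sums of symbols $F\boxtimes Z$. Its morphisms are given by

$$
\operatorname{Hom}(F\boxtimes Z,H\boxtimes Z')=\operatorname{Hom}_{\mathbf C}(F,H)\otimes\operatorname{Hom}_{\mathcal B}(Z,Z'),
$$

and $\mathscr C$ acts on the first factor. Idempotents split in it, because a tensor product of finite-dimensional local $\Bbbk$-algebras is local.

We identify a finitary 2-representation $\mathbf M$ with the projective objects of its abelianization $\overline{\mathbf M}$. Each $\overline{\mathbf M}(\mathtt j)$ is equivalent to the module category of a finite-dimensional algebra, and 1-morphisms act by right exact functors.

## 3. The cell 2-representation

Put

$$
E=\operatorname{End}(G),\qquad W=\operatorname{Hom}(G,\mathbf 1),\qquad W_0=W\circ\operatorname{rad}E .
$$

Then $E$ is a local algebra and $W$ is a right $E$-module.

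A morphism $\alpha\colon F\to H$ in $\mathbf N(\mathtt j)$ corresponds by adjunction to $\tilde\alpha=\mathrm{ev}_H\circ{}^*H\alpha\colon{}^*HF\to\mathbf 1$. By (1) we can choose an isomorphism ${}^*HF\cong G^{\oplus n}$. Taking the components of $\tilde\alpha$ then gives

$$
\operatorname{Hom}(F,H)\cong W^{\oplus n}.\tag{2}
$$

In particular, $n>0$ when $F=H\neq0$. Also $\dim E=m\dim W$, so $W\ne0$.

**Lemma 1.**

(a) *$W_0$ has codimension one in $W$, and* (2) *maps $\mathbf I(F,H)$ onto $W_0^{\oplus n}$.*

(b) *Fix $\varepsilon\in W\setminus W_0$. Then $W=\varepsilon\circ E$, and there is $\delta\colon G\to GG$ such that $G\varepsilon\circ\delta=\mathrm{id}_G$ and $\varepsilon G\circ\delta$ is invertible.*

*Proof.* (a) For a submodule $U\subseteq W$, let $\mathbf I_U(F,H)$ be the preimage of $U^{\oplus n}$ under (2). Equivalently, it consists of those $\alpha$ with $\tilde\alpha\circ\xi\in U$ for all $\xi\colon G\to{}^*HF$. We have

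$$
\widetilde{\beta\circ\alpha\circ\gamma}=\tilde\alpha\circ({}^*\beta\,\gamma),\qquad
\widetilde{K\alpha}=\tilde\alpha\circ({}^*H\,\mathrm{ev}_K\,F),
$$

where ${}^*\beta$ is the mate of $\beta$ and ${}^*(KH)$ is identified with ${}^*H\,{}^*K$. Hence $\mathbf I_U$ is a stable ideal of $\mathbf N$.

Take $U$ to be a maximal submodule. It has codimension one and contains $W_0$. Since $U\neq W$, the ideal $\mathbf I_U$ contains no identity of a nonzero object. So $\mathbf I_U\subseteq\mathbf I$.

If $\alpha\in\mathbf I(F,H)$, then ${}^*H\alpha\in\mathbf I$, so by (1) it is a matrix with entries in $\operatorname{rad}E$. The components of $\tilde\alpha=\mathrm{ev}_H\circ{}^*H\alpha$ therefore lie in $W_0$. Thus

$$
\mathbf I_U\subseteq\mathbf I\subseteq\mathbf I_{W_0}\subseteq\mathbf I_U .
$$

So these ideals coincide, and taking $F=H=G$ gives $U=W_0$.

(b) Nakayama's lemma gives $W=\varepsilon\circ E$. Hence composition with $\varepsilon$ is a surjection $\operatorname{Hom}({}^*GG,G)\to\operatorname{Hom}({}^*GG,\mathbf 1)$. By adjunction, composition with $G\varepsilon$ is a surjection $\operatorname{Hom}(G,GG)\to\operatorname{Hom}(G,G)$. Let $\delta$ be a preimage of $\mathrm{id}_G$. Then

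$$
\varepsilon\circ(\varepsilon G\circ\delta)=\varepsilon\circ G\varepsilon\circ\delta=\varepsilon\notin W_0,
$$

so $\varepsilon G\circ\delta\notin\operatorname{rad}E$. ∎

Let $R=\operatorname{End}_{\mathbf C}(G)^{\mathrm{op}}$. It is a local algebra, of dimension $m$ by Lemma 1(a). Let $\mathfrak m$ be its radical and $\chi\colon R\to R/\mathfrak m=\Bbbk$ the quotient map. Write $\bar x\in R$ for the class of $x\in E$.

The functor $\operatorname{Hom}_{\mathbf C}(G,-)$ identifies $\operatorname{add}G\subseteq\mathbf C(\mathtt i)$ with $R\text{-proj}$. Every $K\in\operatorname{add}(\mathbf 1\oplus G)$ preserves this subcategory, and so acts on it by tensoring with the $R$-bimodule

$$
\Theta(K)=\operatorname{Hom}_{\mathbf C}(G,KG),\qquad a\cdot t\cdot b=Kb\circ t\circ a .
$$

A 2-morphism $\gamma$ acts by $\Theta(\gamma)(t)=\gamma G\circ t$. Since it describes an action, $\Theta$ is monoidal: $\Theta(\mathbf 1)=R$, and $\Theta(KK')\cong\Theta(K)\otimes_R\Theta(K')$ naturally. Put $T=\Theta(G)$.

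**Lemma 2.**

(a) *The map $R\otimes R\to T$, $a\otimes b\mapsto a\cdot\delta\cdot b$, is an isomorphism, and $GG\cong G^{\oplus m}$.*

(b) *If $x\in E$ and $\Theta(x)(\delta)=\sum_k a_k\cdot\delta\cdot b_k$, then $\sum_k\chi(b_k)a_k=\bar x$.*

(c) *$\Theta$ is injective on $E$.*

*Proof.* (a) By adjunction, $T\cong\operatorname{Hom}_{\mathbf C}({}^*GG,G)\cong R^{\oplus m}$ as right $R$-modules. So $\dim T=m^2$ and $\dim T/T\mathfrak m=m$. The first equality gives $GG\cong G^{\oplus m}$.

Define $q\colon T\to R$ by $q(t)=G\varepsilon\circ t$. This map is left $R$-linear, and $q(\delta)=1$.

For $w\in W_0$ we have $\widetilde{Gw}=w\circ\mathrm{ev}_GG$, so $Gw\in\mathbf I$ by Lemma 1(a). Hence $q(t\cdot\bar x)=G(\varepsilon\circ x)\circ t=0$ for $x\in\operatorname{rad}E$. Thus $q$ induces a surjection $T/T\mathfrak m\to R$, which is bijective by dimension.

It follows that $T=R\delta+T\mathfrak m$, so $T=R\delta R$ by Nakayama's lemma. The map $R\otimes R\to T$ is therefore onto, and both sides have dimension $m^2$.

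(b) The left side is $q(\Theta(x)(\delta))$. This is the class of $G\varepsilon\circ xG\circ\delta=x\circ G\varepsilon\circ\delta=x$.

(c) Suppose $\Theta(x)=0$. Then the natural transformation $\mathbf C(x)$ vanishes on $\operatorname{add}G$, hence at $GF$ for every $F\in\mathbf N(\mathtt i)$. So in $\mathbf C$ we have

$$
xF=xF\circ G\varepsilon F\circ\delta F=G\varepsilon F\circ xGF\circ\delta F=0 .
$$

Thus $x$ lies in the kernel of the 2-functor $\mathbf C$. This kernel is a 2-ideal, and it does not contain $\mathrm{id}_G$ because $T\neq0$. By $\mathcal J$-simplicity it is zero. ∎

From now on we identify $T$ with $R\otimes R$, so that $\delta=1\otimes1$. We also identify a bimodule map out of $T$ with its value at $\delta$. This gives the following description.

- $\Lambda:=\operatorname{End}_{R\text{-}R}(T)=R^{\mathrm{op}}\otimes R$, where $a\otimes b$ acts by $c\otimes d\mapsto ca\otimes bd$. This is a local algebra with radical $\mathfrak n=\mathfrak m\otimes R+R\otimes\mathfrak m$.
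- $\operatorname{Hom}_{R\text{-}R}(T,R)=R$, with composition $r\circ(a\otimes b)=arb$.
- $\Theta(\varepsilon)\in R$ is the class of $\varepsilon G\circ\delta$, so it is a unit.

## 4. The trace argument: proof of part 1

**Lemma 3.** *If $\mathfrak m\otimes1\subseteq\Theta(E)+\mathfrak n^2$, then $\dim E=m^2$.*

*Proof.* Let $V=\Theta(W)\subseteq R$. We show by induction that $\mathfrak m^k\subseteq V+\mathfrak m^{k+1}$ for all $k\geq0$. For $k=0$ this holds because $V$ contains the unit $\Theta(\varepsilon)$.

Assume it for $k$, and let $a\in\mathfrak m$ and $r\in\mathfrak m^k$. Choose $v\in V$ with $v\equiv r \pmod{\mathfrak m^{k+1}}$, and $y\in\Theta(E)$ with $y\equiv a\otimes1\pmod{\mathfrak n^2}$. Then $v\circ y\in V$ and $v\circ y\equiv ar\pmod{\mathfrak m^{k+2}}$. This completes the induction.

Since $\mathfrak m$ is nilpotent, $V=R$. So $\dim E=m\dim W\ge m^2$. Lemma 2(c) gives the opposite inequality. ∎

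*Proof of part 1.* Let $x\in E$. Using $GG\cong G^{\oplus m}$, write $xG\in\operatorname{End}(GG)$ as an $m\times m$ matrix over $E$. Let $y\in E$ be the sum of its diagonal entries. Then $\Theta(y)$ is the trace of $\Theta(x)\otimes_R\mathrm{id}_T$ with respect to some decomposition $T\otimes_RT\cong T^{\oplus m}$.

The algebra $\Lambda/\mathfrak n^2$ is commutative, so modulo $\mathfrak n^2$ this trace does not depend on the decomposition. We compute it using the decomposition of $T\otimes_RT=R\otimes R\otimes R$ given by a basis of the middle factor.

The map $(a\otimes b)\otimes_R\mathrm{id}_T$ sends $c\otimes v\otimes d$ to $ca\otimes bv\otimes d$. Left multiplication by $b$ on $R$ has trace $m\chi(b)$, since $b-\chi(b)$ is nilpotent. So this map has trace $m\chi(b)\,a\otimes1$. By linearity and Lemma 2(b),

$$
\Theta(y)\equiv m\,\bar x\otimes1\pmod{\mathfrak n^2}.
$$

Every element of $R$ has the form $\bar x$. So if $m\ne0$ in $\Bbbk$, Lemma 3 applies. ∎

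## 5. The classification: proof of part 2

Assume $\dim E=m^2$, and let $\mathbf M$ be isotypic and faithful. Choose $Y$ with $\mathbf M(\mathtt i)=\operatorname{add}Y$, and put $X=GY$. Let $\omega\colon G^{\oplus r}\to\mathbf 1$ be a 2-morphism whose components form a basis of $W_0$. Define

$$
Z=\operatorname{coker}(\omega_X)\in\overline{\mathbf M}(\mathtt i),\qquad \mathcal B=\operatorname{add}Z,
$$

and let $\pi\colon X\to Z$ be the projection. The category $\mathcal B$ is finitary. We show that $\mathbf M\simeq\mathbf C\boxtimes\mathcal B$.

**Step 1. $\mathbf M$ is the additive closure of the objects $KX$, where $K$ runs over all 1-morphisms with source $\mathtt i$.**

Call this closure $\mathbf M'$. Refine $0\subseteq\mathbf M'\subseteq\mathbf M$ to a maximal chain of 2-subrepresentations, of length $l$. Its factors are transitive.

Suppose $\mathbf M'\ne\mathbf M$. Then $G$ acts as zero on the top factor. Passing to a simple transitive quotient kills no nonzero object, so isotypicality implies that $G$ acts as zero on every factor. Hence the $l$-fold composite $G\cdots G$ acts as zero on $\mathbf M$. But $G$ is a summand of this composite, which contradicts faithfulness.

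**Step 2. $GZ\cong X$.**

By Lemma 2(c) and dimension, $\Theta\colon E\to\Lambda$ is an isomorphism. So $\Theta$ is an equivalence from $\operatorname{add}G\subseteq\mathscr C(\mathtt i,\mathtt i)$ to the category of finitely generated projective $R$-bimodules. Moreover,

$$
\Theta(W_0)=\Theta(\varepsilon\circ\operatorname{rad}E)=\Theta(\varepsilon)\circ\mathfrak n=\mathfrak m .
$$

Thus $\Theta(\omega)$ has cokernel $R/\mathfrak m=\Bbbk$, and $\Theta(G\omega G)$ has cokernel

$$
T\otimes_R\Bbbk\otimes_RT\cong T .
$$

A map between projective modules whose cokernel is projective is the direct sum of an isomorphism and a zero map into that cokernel. So, already in $\mathscr C$, the 2-morphism $G\omega G$ is the direct sum of an isomorphism and a zero map into $G$. Evaluating at $Y$ and using right exactness of $G$, we get

$$
GZ\cong\operatorname{coker}\big((G\omega G)_Y\big)\cong GY=X .
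$$

**Step 3. We have $w_Z=0$ for all $w\in W_0$, and $f\mapsto f\circ\varepsilon_Z$ is a bijection $\operatorname{End}(Z)\to\operatorname{Hom}(GZ,Z)$.**

For $w\in W_0$, naturality gives $w_Z\circ G\pi=\pi\circ w_X=0$. As $G\pi$ is epic, $w_Z=0$.

Hence every $g\colon X\to Z$ satisfies $g\circ w_X=w_Z\circ Gg=0$ for all $w\in W_0$, so $g$ factors uniquely through $\pi$. With Step 2 this gives

$$
\dim\operatorname{End}(Z)=\dim\operatorname{Hom}(X,Z)=\dim\operatorname{Hom}(GZ,Z).
$$

By Lemma 1(b), $\varepsilon_X=(\varepsilon G)_Y$ is epic. Since $\varepsilon_Z\circ G\pi=\pi\circ\varepsilon_X$, so is $\varepsilon_Z$. Therefore $f\mapsto f\circ\varepsilon_Z$ is injective, and hence bijective.

**Step 4. The equivalence.**

Define a morphism of 2-representations $\mathbf N\boxtimes\mathcal B\to\overline{\mathbf M}$ by $F\boxtimes Z'\mapsto FZ'$. On morphisms $\alpha\colon F\to H$ and $f\colon Z'\to Z''$ it is given by $\alpha\otimes f\mapsto Hf\circ\alpha_{Z'}$.

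Let $F,H\in\mathbf N(\mathtt j)$, and choose ${}^*HF\cong G^{\oplus n}$. For $f\in\operatorname{End}(Z)$, adjunction takes $Hf\circ\alpha_Z$ to $f\circ\tilde\alpha_Z$. So the map

$$
\operatorname{Hom}(F,H)\otimes\operatorname{End}(Z)\longrightarrow\operatorname{Hom}(FZ,HZ)
$$

is identified with the direct sum of $n$ copies of

$$
W\otimes\operatorname{End}(Z)\longrightarrow\operatorname{Hom}(GZ,Z),\qquad w\otimes f\mapsto f\circ w_Z .
$$

Since $W=\Bbbk\varepsilon\oplus W_0$, Step 3 shows that this last map is onto, with kernel $W_0\otimes\operatorname{End}(Z)$. By Lemma 1(a), the first map is onto, with kernel $\mathbf I(F,H)\otimes\operatorname{End}(Z)$. By additivity, we obtain a fully faithful morphism of 2-representations

$$
\Phi\colon\mathbf C\boxtimes\mathcal B\longrightarrow\overline{\mathbf M}.
$$

Its source is idempotent split and is the additive closure of the objects $KG\boxtimes Z$. Its essential image is therefore the additive closure of the objects $KGZ\cong KX$, which is $\mathbf M$ by Step 1. Hence $\mathbf C\boxtimes\mathcal B\simeq\mathbf M$. ∎

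## 6. The hypothesis cannot be weakened

### A counterexample in characteristic $p$

Let $\operatorname{char}\Bbbk=p>0$ and $\Gamma=\mathbb Z/p$. The regular module $P=\Bbbk\Gamma\cong\Bbbk[z]/(z^p)$ is indecomposable. Define a 2-category $\mathscr C$ with one object as follows.

- Its 1-morphisms are the matrix representations of $\Gamma$ isomorphic to direct sums of copies of $P$ and the trivial module $\mathbf 1$.
- Its 2-morphisms are the intertwining matrices.
- Horizontal composition is the Kronecker product, which is strictly associative and unital.

Recall that $P\otimes V$ is free for every $\Gamma$-module $V$. So $\mathscr C$ is closed under composition and is finitary. It is fiat, with $*$ given by the dual representation. Its two-sided cells are $\{\mathbf 1\}<\{P\}$, and $\mathcal J=\mathcal L=\{P\}$ is strongly regular.

Let $\alpha$ be a nonzero 2-morphism. Then $P\otimes\alpha$ has nonzero free image $P\otimes\operatorname{im}\alpha$ and free cokernel $P\otimes\operatorname{coker}\alpha$. Hence $\mathrm{id}_P$ factors through $P\otimes\alpha$. This shows that $\mathscr C$ is $\mathcal J$-simple, so (H) holds.

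It also shows that $\mathbf I=0$, so $\operatorname{End}_{\mathbf C}(P)$ has dimension $p$. Consequently, every Hom space in an inflation of $\mathbf C$ has dimension divisible by $p$.

Now let $\mathscr C$ act by the Kronecker product on the category of vector spaces $\Bbbk^n$, forgetting the action of $\Gamma$. This finitary 2-representation is faithful. It is transitive, hence isotypic. It contains the object $\Bbbk$, whose endomorphism algebra is one-dimensional. So it is not equivalent to an inflation of $\mathbf C$, and (Inf) fails. ∎

In this example $G=P$ and $m=p$, while $\dim\operatorname{End}(G)=p\neq m^2$. So $\mathscr C$ is not biequivalent to any $\mathscr C_{A,X}$. Thus the reduction step [MM, Theorem 32] of the original argument also fails in positive characteristic.

### Proof of part 3

Return to an arbitrary $\mathscr C$ satisfying (H), and assume (Inf). We apply it to a square-zero extension $\mathbf M$ of $\mathbf N$. The objects of $\mathbf M$ are those of $\mathbf N$, and

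$$
\operatorname{Hom}_{\mathbf M}(F,H)=\operatorname{Hom}(F,H)\oplus\operatorname{Hom}_{\mathbf C}(F,HG),
$$

$$
(\beta,s)\circ(\alpha,t)=(\beta\circ\alpha,\ s\circ\alpha+\beta G\circ t).
$$

A 1-morphism $K$ acts by $(\alpha,t)\mapsto(K\alpha,Kt)$. A 2-morphism $\gamma$ acts with components $(\gamma F,0)$, which are natural by the interchange law.

The second summands form an ideal of square zero. So $\mathbf M$ is finitary, with the same indecomposable objects as $\mathbf N$, and it is transitive. It is faithful because its quotient $\mathbf C$ is faithful, as shown in the proof of Lemma 2(c).

By (Inf), $\mathbf M\simeq\mathbf C\boxtimes\mathcal B$ for some $\mathcal B$. Transitivity forces $\mathcal B$ to have a single indecomposable object up to isomorphism. Let $B$ be its endomorphism algebra.

In a transitive 2-representation every proper stable ideal lies in the radical, so there is a unique maximal stable ideal. In $\mathbf M$ it is the kernel of the projection $\mathbf M\to\mathbf C$. In $\mathbf C\boxtimes\mathcal B$ it is $\mathbf C\boxtimes\operatorname{rad}\mathcal B$. The equivalence must match these two ideals.

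Let $\mathfrak a$ be the part of this ideal in $\operatorname{End}_{\mathbf M}(G)=E\oplus T$, and let $\mathfrak r$ be the radical of that algebra. Then

$$
\mathfrak a=\mathbf I(G,G)\oplus T,\qquad \mathfrak r=\operatorname{rad}E\oplus T .
$$

Under the equivalence, $\operatorname{End}_{\mathbf M}(G)$ becomes $S\otimes B$ for a local algebra $S$, and $\mathfrak a$ becomes $S\otimes\operatorname{rad}B$. Hence

$$
\mathfrak a\circ\mathfrak r=\operatorname{rad}S\otimes\operatorname{rad}B+S\otimes(\operatorname{rad}B)^2=\mathfrak r\circ\mathfrak a .
$$

For $x\in\operatorname{rad}E$, the element $(0,\delta)\circ(x,0)=(0,\bar x\otimes1)$ lies in $\mathfrak a\circ\mathfrak r$. It is therefore a sum of products $(y,s)\circ(z,t)$ with $y\in\operatorname{rad}E$ and $z\in\mathbf I(G,G)$.

Since $s\circ z=0$ in $\mathbf C$, the second component of such a product is $yG\circ t=\Theta(y)(t)$. Under our identification of $T$ with $\Lambda$, this lies in $\Theta(y)\circ\Lambda$. As $\Theta(y)\in\mathfrak n$, we have $\Theta(y)\circ\Lambda\subseteq\Bbbk\,\Theta(y)+\mathfrak n^2$.

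Thus $\mathfrak m\otimes1\subseteq\Theta(E)+\mathfrak n^2$, and Lemma 3 gives $\dim E=m^2$. ∎
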